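\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\ED}{ED}

\title{Point Location Without Isotropic Position:\\ A Short Proof of the Near-Optimal Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many sign queries does it take to label $n$ known points of $\R^d$ according to a hidden hyperplane? Hopkins, Kane, Lovett, and Mahajan (FOCS 2020) showed that $O(d\log^2(d)\log(n/\delta))$ queries suffice with error probability $\delta$, and that $O(d\log^2(d)\log n)+d^{1+o(1)}$ suffice in expectation with no error. We give a short, elementary proof of both theorems. It also saves a factor of $\log d$ in each and removes the additive term. The algorithm has two steps. Random pivots find a basis in which, on average, half of the inner products expand with little cancellation. A deterministic procedure then finds the signs of such sums. The proof uses no isotropic transformation, concentration inequality, or verification step.
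\end{abstract}

\section{Introduction}

Suppose we are shown a set $X\subset\R^d$ of $n$ points, while a vector $h\in\R^d$ is kept hidden. We may name any $z\in\R^d$ and be told
\[
\sign(\ip{z}{h})\in\{-,0,+\}.
\]
How many such questions reveal the label $\sign(\ip{x}{h})$ of every $x\in X$? To a learning theorist, this is active learning of a halfspace with membership queries. To a geometer, who reads each $x$ as a hyperplane, it is \emph{point location}: finding the cell of an arrangement that contains $h$.

Counting cells gives a worst-case lower bound of $\Omega(d\log(n/d))$ for $n\ge 2d$. Hopkins, Kane, Lovett, and Mahajan~\cite{HKLM} nearly matched it. Their proof moves a dense part of $X$ into isotropic position using Barthe's theorem, searches for a gap in the margins with Gaussian combinations, and recovers a low-margin subspace by matrix concentration. The resulting weak learner can make mistakes. These are removed by reweighted voting in the bounded-error model, and by a recursive verification scheme in the zero-error model.

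This paper gives a proof that needs none of those steps. Four short lemmas yield a weak learner that is never wrong, and both theorems follow by repeating it.

\subsection{Computational and Learning Models}

\subsubsection{Linear Decision Trees}
A \emph{linear decision tree} (LDT) branches on $\sign(\ip{z}{h})$ at each internal node and outputs a labeling of $X$ at each leaf. Only queries are counted. A \emph{randomized} LDT $T$ is a distribution over LDTs. Its maximum depth $\MD(T)$ is the largest depth of a tree in its support. Its expected depth $\ED(T)$ is the expected number of queries on the worst $h$.

Following~\cite{HKLM}, we say that $T$ solves point location \emph{$\delta$-reliably} if, for each $h$, the probability of any wrong label is less than $\delta$. It does so \emph{reliably} if every tree in its support is correct for every $h$. Throughout, $d,n\ge2$ and $0<\varepsilon,\delta<1$. We assume $0\notin X$, since the label of the origin is known.

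\subsubsection{Active Learning}
An active learner receives unlabeled samples from an unknown distribution on $\R^d$. It may ask whether any point of $\R^d$ belongs to the target halfspace $\{x:\ip{x}{w}+w_0\ge0\}$. The query complexity $q(\varepsilon,\delta)$ is the number of these membership queries needed to output, with probability at least $1-\delta$, a classifier of error at most $\varepsilon$.

\subsection{Results}

We begin with the bounded-error model.

\begin{theorem}\label{thm:bounded}
For every $n$-point set $X\subset\R^d$, some randomized LDT $T$ solves point location on $X$ $\delta$-reliably with
\[
\MD(T)=O\bigl(d\log(d)\log(n/\delta)\bigr).
\]
\end{theorem}

As in~\cite{HKLM}, labeling a random sample gives a learner.

\begin{corollary}\label{cor:active}
Halfspaces in $\R^d$, homogeneous or not, can be actively learned over any distribution with
\[
q(\varepsilon,\delta)=O\Bigl(d\log(d)\log\frac{d}{\varepsilon\delta}\Bigr).
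\]
\end{corollary}

The same algorithm handles the zero-error model.

\begin{theorem}\label{thm:zero}
For every $n$-point set $X\subset\R^d$, some randomized LDT $T$ solves point location on $X$ reliably with
\[
\ED(T)=O\bigl(d\log(d)\log(n)\bigr).
\]
\end{theorem}

The corresponding statements in~\cite{HKLM} have $\log^2(d)$ in place of $\log(d)$. Their zero-error bound also has an additive term $d\cdot2^{O(\sqrt{\log d\log\log d})}$.

\subsection{Related Work}

\subsubsection{Point Location}
Trees of depth polynomial in $d$ and $\log n$ go back to Meyer auf der Heide~\cite{MadH}, for the knapsack problem, and to Meiser~\cite{Meiser}, for general arrangements. Ezra and Sharir~\cite{ES} made the dependence on $d$ nearly quadratic. Kane, Lovett, and Moran~\cite{KLM} brought in the isotropic position of Forster~\cite{Forster} and Barthe~\cite{Barthe}, on which~\cite{HKLM} builds.

The closest work to ours is~\cite{HKLM}, and we keep several of its ideas. These are paying a polylogarithmic price for each $1/d$ fraction of the points, probing many inner products through one linear combination, and estimating ratios by bisection. Our passage to non-homogeneous halfspaces also follows theirs. Repeating a weak learner on the unlabeled points is the scheme used in~\cite{KLM}.

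\subsubsection{Learning Halfspaces}
We know of no earlier proof of a near-linear bound other than that of~\cite{HKLM}. Sharma~\cite{Sharma} recently adapted it to queries that are unreliable near the boundary, retaining its main components. Wang and Dughmi~\cite{WD} give a simple centerpoint argument in the plane, and refer to the point location literature for higher dimensions.

\subsubsection{Bases and Scalings}
Our ingredients have antecedents outside point location. Swapping vectors into a basis to enlarge its determinant is how Awerbuch and Kleinberg~\cite{AK} compute barycentric spanners. We track determinants through online leverage scores, as do Cohen, Musco, and Pachocki~\cite{CMP}. We bound these scores by the symmetry argument of Cohen et al.~\cite{CLMMPS}, a relative of Clarkson's sampling lemma~\cite{Clarkson}. Lemma~\ref{lem:balance} is a form of the tropical centerpoint theorem~\cite{JKW}. We include its proof, which minimizes the Fermat--Weber objective studied by Com\u{a}neci and Joswig~\cite{CJ}.

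\paragraph{Paper organization.}
Section~\ref{sec:overview} explains the approach, and Section~\ref{sec:heavy} gives the search routine behind all of our comparisons. Section~\ref{sec:weak} builds the weak learner. Section~\ref{sec:boost} deduces Theorems~\ref{thm:bounded} and~\ref{thm:zero}, and Section~\ref{sec:binary} proves Corollary~\ref{cor:active}.

\section{Proof Overview}\label{sec:overview}

\subsection{Overall Approach}
Fix any basis $B_0$ of $\R^d$. Call $h$ \emph{generic} if $\ip{x}{h}\neq0$ for all $x\in X\cup B_0$. We assume that $h$ is generic until Section~\ref{sec:boost}, where a perturbation removes the assumption. The following quantity takes the place of margin.

\begin{definition}[Cancellation]
Let $B$ be a basis of $\R^d$, and let $x=\sum_{b\in B}c_b\,b$ be a point of $X$. The cancellation of $x$ in $B$ is
\[
\kappa_B(x)=\frac{\sum_{b\in B}|c_b\ip{b}{h}|}{|\ip{x}{h}|}.
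\]
\end{definition}

If $\kappa_B(x)\le K$, then relative errors below $1/K$ in the terms $c_b\ip{b}{h}$ cannot change the sign of their sum. We therefore look for a basis in which many points have cancellation polynomial in $d$, and then evaluate their sums approximately.

\subsection{Finding a Basis}
Write $\hat x=x/|\ip{x}{h}|$. These vectors are unknown to the algorithm and appear only in the analysis. For $B\subseteq X\cup B_0$, the cancellation $\kappa_B(x)$ is the $\ell_1$-norm of the coordinates of $\hat x$ in the basis $\{\hat b:b\in B\}$. By Cramer's rule, if that basis has the largest possible volume, then every point has cancellation at most $d$.

We settle for a cheaper basis. Repeatedly add a random point, and discard a vector that contributes a heavy term to the resulting linear dependence. Each such pivot costs $O(\log d)$ queries, and $O(d)$ pivots will suffice.

\subsection{Inference}
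We cannot simply learn all ratios of the numbers $v_i=|\ip{b_i}{h}|$, $b_i\in B$, because they have no a priori bound. Instead, we rescale the coordinates so that each is the largest coordinate of at least a $1/d$ fraction of the points. We then look for two heavy values among the rescaled $v_i$. If they are comparable, bisection finds their ratio and we merge the two coordinates. This can happen at most $d-1$ times. Otherwise one value dwarfs all the others, and it alone approximates the sums for its share of the points. Each round costs $O(\log d)$ queries, and $O(d)$ rounds deal with most of the points.

\section{Finding a Heavy Term}\label{sec:heavy}

Once the signs of some inner products are known, a single query compares two weighted sums of their absolute values. This allows a deterministic search.

\begin{lemma}\label{lem:search}
Let $z_1,\dots,z_k$ be known vectors such that every $u_i=\ip{z_i}{h}$ is nonnegative.
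\begin{enumerate}
\item[(a)] With $\lceil\log_2k\rceil$ queries we can find a \emph{heavy} index, meaning an $i$ with $u_i\ge\frac1{2k}\sum_lu_l$.
\item[(b)] Suppose the $u_i$ are not all zero, and let $0<\eta\le1$. With $O(\log(2k/\eta))$ queries we can find an $i$ with $u_i>0$, together with one of the following:
\begin{itemize}
\item \emph{Dominance:} the guarantee that $\sum_{l\ne i}u_l\le\eta u_i$;
\item \emph{A ratio:} an index $j\neq i$ and a number $r>0$ with $ru_i\le u_j\le(1+\eta)ru_i$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split the indices as evenly as possible, compare the two sums, and recurse on the part with the larger sum, breaking ties arbitrarily. The last index carries at least a $2^{-\lceil\log_2k\rceil}>1/(2k)$ fraction of the total.

(b) For $k=1$ dominance is trivial. Otherwise use (a) to find a heavy $i$, and then a heavy $j$ among the remaining indices. Thus $u_i>0$, the ratio $\rho=u_j/u_i$ lies in $[0,2k]$, and $\sum_{l\neq i}u_l\le2k\rho\,u_i$. Put $\gamma=\eta^2/(4k)$. By comparing $u_j$ with multiples of $u_i$, bisection finds $r\ge0$ with $r\le\rho\le r+\gamma$. If $\eta r\ge\gamma$, we have a ratio. If not, then $\rho\le2\gamma/\eta=\eta/(2k)$ and we have dominance.
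\end{proof}

\section{Weak Learner}\label{sec:weak}

Our weak learner may decline to label a point, but every label it gives is correct.

\begin{theorem}[Weak learner]\label{thm:weak}
There is a randomized procedure with the following guarantees for every nonempty $U\subseteq X$ and every generic $h$:
\begin{enumerate}
\item It always makes $O(d\log d)$ queries, and it never gives a wrong label.
\item In expectation, it leaves at most $\frac34|U|$ points of $U$ unlabeled.
\end{enumerate}
\end{theorem}

We construct its two steps, \textsc{Pivot} and \textsc{Infer}, in turn. For the rest of the section, set
\[
K=(4d)^5.
\]

\subsection{Finding a Basis with Little Cancellation}

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A nonempty set $U\subseteq X$.}
Set $m=128d$, and query the sign of each vector in $B_0$.\;
\For{$t=1,\dots,m$}{
Draw $x_t$ uniformly from $U$, independently of the past, and query its sign.\;
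Write $x_t=\sum_{b\in B_{t-1}}c_b\,b$.\;
Use Lemma~\ref{lem:search}(a) to find a heavy term among $|\ip{x_t}{h}|$ and the $d$ numbers $|c_b\ip{b}{h}|$.\;
If it is the term of $x_t$, set $B_t=B_{t-1}$. If it is the term of $b$, form $B_t$ by replacing $b$ with $x_t$.\;
}
\Return{a basis drawn uniformly from the list $B_0,\dots,B_{m-1}$.}
\caption{\textsc{Pivot}}
\end{algorithm}

All signs needed to apply Lemma~\ref{lem:search} have been queried. A heavy term is nonzero, so each $B_t$ is a basis.

\begin{lemma}[\textsc{Pivot}]\label{lem:pivot}
\textsc{Pivot} makes $O(d\log d)$ queries and returns a basis $B\subseteq U\cup B_0$. The expected number of $x\in U$ with $\kappa_B(x)>K$ is at most $|U|/2$.
\end{lemma}

\begin{proof}
Each of the $m$ steps costs $O(\log d)$ queries. Put $\kappa_t=\kappa_{B_{t-1}}(x_t)$. Since $x_t$ is independent of $B_{t-1}$, the expected fraction of $U$ with $\kappa_B(x)>K$ equals $\frac1m\sum_t\Pr[\kappa_t>K]$. So it suffices to show that, in expectation, at most $m/2$ steps have $\kappa_t>K$.

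We compare the basis that we keep with all the vectors that we have seen. Recall that $\hat x=x/|\ip{x}{h}|$. Let $A_t$ be the matrix with columns $\hat b$, $b\in B_t$, and define
\[
M_t=A_0A_0^\top+\sum_{s\le t}\hat x_s\hat x_s^\top,
\qquad
\ell_t=\hat x_t^\top M_{t-1}^{-1}\hat x_t.
\]
Then $M_t\succeq A_tA_t^\top\succ0$, and $M_0=A_0A_0^\top$. The rank-one update formulas give
\[
\det M_t=(1+\ell_t)\det M_{t-1},
\qquad
\hat x_t^\top M_t^{-1}\hat x_t=\frac{\ell_t}{1+\ell_t}.
\]

\paragraph{Steps with $\ell_t>1$.}
The $t$ numbers $\hat x_s^\top M_t^{-1}\hat x_s$, $s\le t$, are identically distributed, and their sum is $\tr(M_t^{-1}(M_t-M_0))\le d$. So $\ell_t/(1+\ell_t)$ has mean at most $d/t$, and Markov's inequality gives $\Pr[\ell_t>1]\le2d/t$. This is at most $1/8$ once $t>16d=m/8$. Hence the expected number of steps with $\ell_t>1$ is at most $m/8+m/8=m/4$.

\paragraph{Steps with $\ell_t\le1$ and $\kappa_t>K$.}
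At any step $t$, write $\hat x_t=A_{t-1}\beta$, so that $\|\beta\|_1=\kappa_t$. After division by $|\ip{x_t}{h}|$, the $d+1$ terms in the search are $1$ and the numbers $|\beta_b|$. Keeping the basis multiplies $|\det A_{t-1}|$ by $1$, and replacing $b$ multiplies it by $|\beta_b|$. In both cases the factor is the heavy term, which is at least $(1+\kappa_t)/(4d)$. Therefore
\[
\prod_{t=1}^m\Bigl(\frac{1+\kappa_t}{4d}\Bigr)^2
\le\frac{(\det A_m)^2}{(\det A_0)^2}
\le\frac{\det M_m}{\det M_0}
=\prod_{t=1}^m(1+\ell_t),
\]
and so
\begin{equation}\label{eq:product}
\prod_{t=1}^m\frac{(1+\kappa_t)^2}{1+\ell_t}\le(4d)^{2m}.
\end{equation}
Every factor in~\eqref{eq:product} is at least $1$, because $M_{t-1}\succeq A_{t-1}A_{t-1}^\top$ implies $\ell_t\le\|\beta\|_2^2\le\kappa_t^2$. A step with $\ell_t\le1$ and $\kappa_t>K$ contributes a factor of at least $K^2/2\ge(4d)^8$. There are thus at most $m/4$ such steps. Adding the two counts gives $m/2$.
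\end{proof}

\subsection{Balancing the Coordinates}

For $q,a\in\R^k_{\ge0}$, say that coordinate $i$ \emph{owns} $a$ (with respect to $q$) if
\[
q_ia_j\le a_iq_j\qquad\text{for all }j.
\]
When $q$ is positive, this says that $i$ attains $\max_ja_j/q_j$. A vector may have several owners.

\begin{lemma}[Tropical centerpoint]\label{lem:balance}
For any list of $N\ge1$ vectors in $\R^k_{\ge0}$, there is a probability vector $q$ such that every coordinate owns at least $N/k$ of them.
\end{lemma}

\begin{proof}
First suppose that all entries are at least some $\alpha>0$. For positive $q$, let
\[
F(q)=\Bigl(\prod_jq_j\Bigr)^{N/k}\prod_a\max_j\frac{a_j}{q_j},
\]
where $a$ runs over the list. This function is continuous and invariant under scaling of $q$, and it satisfies $F(q)\ge\alpha^N(q_{\max}/q_{\min})^{N/k}$. Hence it attains its minimum at a positive probability vector $q$. Suppose $i$ owns exactly $s$ vectors there. Multiplying $q_i$ by $\lambda$, slightly below $1$, multiplies $F$ by $\lambda^{N/k-s}$. Minimality forces $s\ge N/k$.

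In general, add $\alpha$ to every entry and let $\alpha\to0$ along a sequence on which $q$ converges and the owners of each list entry stay fixed. The inequalities defining ownership persist in the limit.
\end{proof}

\subsection{Inference}

Set $\theta=1/(3K)$, and define $\eta$ by $(1+\eta)^d=1+\theta$. Then $\theta/(2d)\le\eta\le1$, so $\log(1/\eta)=O(\log d)$.

The procedure below keeps a set $I$ of active coordinates. For each pending point it keeps two vectors $c^+,c^-\in\R^I_{\ge0}$, and we always write $a=c^++c^-$ for their current sum.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A set $U\subseteq X$ and a basis $B=\{b_1,\dots,b_d\}\subseteq X\cup B_0$.}
Query each $b_i$, and negate it if necessary so that $v_i=\ip{b_i}{h}>0$.\;
For each $x=\sum_ic_ib_i$ in $U$, set $c_i^\pm=\max(\pm c_i,0)$ and mark $x$ as pending. Set $I=\{1,\dots,d\}$.\;
\For{$3d$ rounds, or until no point is pending}{
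Apply Lemma~\ref{lem:balance} to the vectors $a$ of the pending points, obtaining $q\in\R^I$.\;
Apply Lemma~\ref{lem:search}(b) to the numbers $u_l=q_lv_l$, $l\in I$, obtaining an index $i$.\;
\eIf{it returns a ratio $(j,r)$}{
\emph{Merge:} put $s=rq_i/q_j$. For each pending point, add $sc_j^\pm$ to $c_i^\pm$. Delete $j$ from $I$.\;
}{
\emph{Retire} each pending point whose vector $a$ is owned by $i$. Label it $\sign(c_i^+-c_i^-)$ if $|c_i^+-c_i^-|>\theta a_i$, and otherwise leave it unlabeled.\;
}
}
\caption{\textsc{Infer}}
\end{algorithm}

Although $q$ may have zero entries, $u_i>0$ ensures that $q_i>0$. In a merge, $u_j\ge ru_i>0$ ensures that $q_j>0$ as well.

\begin{lemma}[\textsc{Infer}]\label{lem:infer}
\textsc{Infer} makes $O(d\log d)$ queries and gives only correct labels. It leaves unlabeled at most $|U|/4$ of the points $x\in U$ with $\kappa_B(x)\le K$.
\end{lemma}

\begin{proof}
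Each round costs $O(\log d)$ queries. At most $d-1$ rounds are merges, and every other round retires at least a $1/d$ fraction of the pending points. So at most $(1-1/d)^{2d}|U|\le|U|/4$ points are pending at the end. It remains to show that a retired point $x$ either is labeled correctly or is unlabeled and has $\kappa_B(x)>K$.

Follow the two sums $\sum_{l\in I}c_l^+v_l$ and $\sum_{l\in I}c_l^-v_l$ belonging to $x$. Their initial values $P^+$ and $P^-$ satisfy
\[
\ip{x}{h}=P^+-P^-,\qquad\kappa_B(x)=\frac{P^++P^-}{|P^+-P^-|}.
\]
A merge replaces $v_j$ in both sums by $sv_i$, where $sv_i\le v_j\le(1+\eta)sv_i$. This increases neither sum, and it shrinks their total by a factor of at most $1+\eta$. When $x$ is retired by coordinate $i$, the same is true of dropping all terms but the $i$th. Indeed, ownership and dominance give
\[
\sum_{l\ne i}a_lv_l\le\frac{a_i}{q_i}\sum_{l\ne i}q_lv_l\le\eta\,a_iv_i.
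\]
After these at most $d$ operations, the remaining values $Q^\pm=c_i^\pm v_i$ satisfy
\[
Q^\pm\le P^\pm,\qquad P^++P^-\le(1+\theta)(Q^++Q^-).
\]
Consequently,
\begin{equation}\label{eq:error}
\bigl|(P^+-P^-)-(Q^+-Q^-)\bigr|\le(P^+-Q^+)+(P^--Q^-)\le\theta(Q^++Q^-).
\end{equation}
The procedure labels $x$ exactly when $|Q^+-Q^-|>\theta(Q^++Q^-)$. In that case~\eqref{eq:error} shows that its label, $\sign(Q^+-Q^-)$, is correct. Otherwise~\eqref{eq:error} gives $|P^+-P^-|\le2\theta(P^++P^-)$, so $\kappa_B(x)\ge1/(2\theta)>K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Run \textsc{Pivot} on $U$, and then run \textsc{Infer} with the resulting basis. By Lemma~\ref{lem:pivot}, in expectation at most $|U|/2$ points have cancellation above $K$. By Lemma~\ref{lem:infer}, at most $|U|/4$ other points stay unlabeled, and no label is wrong. Both steps make $O(d\log d)$ queries.
\end{proof}

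\section{Bounded-error and Zero-error LDTs: Repetition}\label{sec:boost}

We now repeat the weak learner, and use a standard symbolic perturbation to handle points on the hyperplane.

\begin{proof}[Proof of Theorems~\ref{thm:bounded} and~\ref{thm:zero}]
Let $\mathcal A$ run the weak learner $R$ times, each time on the points that are still unlabeled, stopping early if there are none. On generic $h$ it makes $O(Rd\log d)$ queries, gives no wrong label, and leaves at most $(3/4)^Rn$ points unlabeled in expectation.

\paragraph{Arbitrary $h$.}
Fix a rule for each non-random choice made by $\mathcal A$. Its runs have bounded length, and each query or random choice has finitely many outcomes. So one finite set $Z\supseteq X\cup B_0$ contains every vector that it can query. Fix a generic vector $g$. For any $h$, all sufficiently small $\tau>0$ satisfy
\[
\sign(\ip{z}{h\pm\tau g})=
\begin{cases}
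\sign(\ip{z}{h})&\text{if }\ip{z}{h}\neq0,\\
\pm\sign(\ip{z}{g})&\text{if }\ip{z}{h}=0,
\end{cases}
\qquad\text{for all }z\in Z.
\]
Thus both vectors $h\pm\tau g$ are generic. A query to either is simulated by one query to $h$, with no need to know $\tau$.

Run $\mathcal A$ on both. If a point receives two equal labels, that is its label under $h$. If it receives opposite labels, its label under $h$ is $0$. Call the other points \emph{unresolved}. Their expected number is at most $2(3/4)^Rn$.

\paragraph{Bounded error.}
Choose $R=O(\log(n/\delta))$ with $2(3/4)^Rn<\delta$, and label unresolved points arbitrarily. By Markov's inequality, the probability that there are any is less than $\delta$. Every run makes $O(d\log(d)\log(n/\delta))$ queries.

\paragraph{Zero error.}
Choose $R=O(\log n)$ with $2(3/4)^Rn\le1$, and query each unresolved point directly. Every run is now correct, and the last step adds at most one query in expectation.
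\end{proof}

\section{Binary Classifiers and Non-homogeneity}\label{sec:binary}

As in~\cite{HKLM}, we lift to one more dimension, shift the hyperplane slightly, and perturb the queries that have no affine counterpart.

\begin{proposition}\label{prop:binary}
The bounds of Theorems~\ref{thm:bounded} and~\ref{thm:zero} also hold for labeling $X$ by an unknown halfspace $\{x:\ip{x}{w}+w_0\ge0\}$ using binary membership queries.
\end{proposition}

\begin{proof}
Replace each $x\in X$ by $(x,1)\in\R^{d+1}$, and choose $B_0$ to consist of vectors with last coordinate $1$. We run $\mathcal A$, modified as below, on $h=(w,w_0+\tau)$. Only finitely many points can ever be queried. So for small $\tau>0$, these points and those of $X\cup B_0$ keep their labels and lie off the shifted hyperplane. In particular, $h$ is generic. A linear query $(z,z_0)$ with $z_0\ne0$ is answered by $\sign(z_0)$ times the label of $z/z_0$.

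This covers all queries to $X\cup B_0$. Every other query occurs in Lemma~\ref{lem:search}. It compares $\ip{p}{h}$ with $\ip{p'}{h}$, where $p$ and $p'$ are given as nonnegative combinations of vectors $y\in\pm(X\cup B_0)$ with $\ip{y}{h}>0$. If all coefficients vanish, no query is needed. Otherwise, if $p-p'$ has last coordinate $0$, multiply one positive coefficient by $1+\xi$ for a small $\xi>0$. The last coordinate becomes nonzero, and the side reported as larger is at least $1/(1+\xi)$ times the other.

The conclusions of Lemma~\ref{lem:search} survive if $\xi$ is small enough in terms of $k$ and $\eta$. In (a), each halving keeps at least a $1/(2+\xi)$ fraction of the sum, and $(2+\xi)^{\lceil\log_2k\rceil}\le2k$ for small $\xi$. In (b), one more bisection step gives $r_0\in[0,2k]$ with
\[
r_0/(1+\xi)\le\rho\le(1+\xi)(r_0+\gamma/2).
\]
For small $\xi$ this interval has length at most $\gamma$, and we take $r$ to be its left endpoint. The analysis of $\mathcal A$ uses only the conclusions of the lemma, so we finish as in Section~\ref{sec:boost}.
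\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:active}]
Halfspaces in $\R^d$ have VC dimension $d+1$. By Blumer et al.~\cite{BEHW}, there is a sample size $n=O\bigl((d\log(2/\varepsilon)+\log(2/\delta))/\varepsilon\bigr)$ with the following property. With probability at least $1-\delta/2$, every halfspace that agrees with the target on $n$ independent samples has error at most $\varepsilon$. Draw such a sample, label it by Proposition~\ref{prop:binary} with error probability $\delta/2$, and output a consistent halfspace if there is one. The query bound follows because $\log(2n/\delta)=O(\log(d/(\varepsilon\delta)))$.
\end{proof}

\end{document}
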